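# First-order transition between homogeneous and staggered order in weakly coupled fermionic mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light spin-polarized fermions are coupled to immobile heavy fermions on a hypercubic optical lattice of dimension $d\ge2$. For weak repulsion and a nearly half-filled light band we prove that the heavy atoms pass directly from a homogeneous to a staggered arrangement. At zero temperature their density jumps from $0$ to $1/2$ and then to $1$, at explicitly given chemical potentials. The jumps persist at low positive temperature. The proof rests on a lower bound for the energy of arbitrary defects that holds exactly at coexistence, although the homogeneous phase is a gapless Fermi gas.

## 1. Introduction: Coexistence of a Fermi gas and a crystal

Tunneling light atoms induce a nonlocal interaction between heavy atoms. For immobile heavy atoms the mixture is described by the Falicov–Kimball model. Ziegler [1] expanded this model to second order in the tunneling rate and obtained an Ising antiferromagnet in a field. From a mean-field calculation he inferred a first-order transition between homogeneous and staggered order, accompanied by phase separation.

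Rigorous work has established the two kinds of order separately. At the symmetric point the staggered (checkerboard) configurations are the ground states for every coupling $U$ [2,3], and the order survives at low temperature [2], also near that point [4]. There are further domains of chemical potentials where the empty or the full lattice is the ground state [5,6]. These results do not determine what lies between the domains.

For large $U$ in two dimensions the transition is in fact not direct at low temperature. Crystals of density $1/5$, $1/4$ and $1/3$ intervene [7,8]. The segregation proved in [9] also requires large $U$, and it involves no staggered phase. For small $U$, mixtures of a crystal and the empty lattice were found in one dimension by nearly degenerate perturbation theory [10]. In two dimensions they appear in numerical comparisons of finite lists of configurations [11]. We know of no proof of a direct homogeneous–staggered transition on $\mathbb Z^d$, $d\ge2$.

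We give such a proof at weak coupling, with no restriction on the competing configurations. An expansion in $U$ is not sufficient, because it fails for light atoms within an energy $U$ of the Fermi surface. We treat these atoms with the quasiclassical method of superconductivity [12], which expresses the free energy through one-dimensional determinants [13]. The new ingredients are an inequality for these determinants and error bounds proportional to the defects rather than to the volume.

Sect. 2 defines the model and states the results. Sect. 3 writes the energy of the heavy atoms as a frequency sum, which is bounded in Sect. 4. Consequences are discussed in Sect. 5. The quasiclassical estimate is proved in Appendix A, and thermal fluctuations are treated in Appendix B.

## 2. Model

With the tunneling rate of the light atoms as energy unit, the Hamiltonian is
$$H=-\sum_{|x-y|=1}c_x^\dagger c_y+\sum_x\big[(Un_x-\mu_c)c_x^\dagger c_x-\mu_fn_x\big].$$
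Here $n_x\in\{0,1\}$ counts the heavy atoms at $x\in\mathbb Z^d$. A light atom is governed by $h(n)=T-\mu_c+Un$, where $T$ has dispersion $\epsilon_k=-2\sum_i\cos k_i$ and velocity $v_k=\nabla\epsilon_k$. Integrals over the Brillouin zone are normalized to one.

Four configurations are called *pure*: the empty lattice $\emptyset$, the full lattice $F$, and the checkerboards $A$ and $B$ that occupy the even and the odd sublattice. Defects are counted by $b=b_1+b_2$. Here $b_1(n)$ is the number of occupied nearest-neighbor pairs, and $b_2(n)$ is the number of pairs with $|x-y|_1=2$ and $n_x\ne n_y$. Thus $b$ vanishes exactly on $\emptyset$, $A$ and $B$.

A configuration with $N=\sum_xn_x<\infty$ has the statistical weight $e^{-\beta E_\beta(n)}$ relative to the empty lattice, where
$$E_\beta(n)=-\frac1\beta{\rm Tr}\big[\ln(1+e^{-\beta h(n)})-\ln(1+e^{-\beta h(\emptyset)})\big]-\mu_fN .$$
Its limit for $\beta\to\infty$ is $E_\infty$. The empty lattice and the checkerboards have equal ground-state energy per site when $\mu_f$ equals
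$$\mu_0=\frac U2-\int dk\,\Big[\sqrt{\epsilon_k^2+U^2/4}-|\epsilon_k-\mu_c|\Big].\tag{1}$$
The particle–hole transformation of both species maps $(\mu_c,\mu_f)$ to $(U-\mu_c,U-\mu_f)$. The corresponding point for the full lattice is therefore $\mu_1(\mu_c)=U-\mu_0(U-\mu_c)$.

**Theorem 1.** For each $d\ge2$ there are $U_0,c_0,c>0$ with the following property. If $0<U\le U_0$ and $|\mu_c-U/2|\le c_0U$, then every finite configuration satisfies
$$E_\infty(n)\ge(\mu_0-\mu_f)N+cU^2\,b(n).\tag{2}$$
Moreover $\mu_0<\mu_1$. The periodic ground states are exactly $\emptyset$ for $\mu_f<\mu_0$, $A$ and $B$ for $\mu_0<\mu_f<\mu_1$, and $F$ for $\mu_f>\mu_1$. At $\mu_0$ and at $\mu_1$ they are exactly the three ground states of the adjacent intervals.

At positive temperature add $-h_s\sum_x(-1)^xn_x$ to $H$, where $(-1)^x$ is the sublattice sign, and let $f$ be the free energy per site. At $h_s=0$ the density of heavy atoms is $n_f=-\partial f/\partial\mu_f$, with either one-sided derivative. The spontaneous staggered density is $m_s=-\partial f/\partial h_s$ at $h_s=0^+$.

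**Theorem 2.** For the same $U$ and $\mu_c$ there are $\beta_0,c'>0$ such that for each $\beta\ge\beta_0$ there is a point $\mu_*(\beta)$ with
$$n_f\le e^{-c'\beta}\quad(\mu_f<\mu_*),\qquad n_f\ge\tfrac12-e^{-c'\beta}\quad(\mu_f>\mu_*).$$
In a neighborhood of $\mu_*$ one has $m_s=0$ for $\mu_f<\mu_*$ and $m_s\ge\frac12-e^{-c'\beta}$ for $\mu_f\ge\mu_*$. Also $\mu_*\to\mu_0$ as $\beta\to\infty$. The particle–hole conjugate transition takes place near $\mu_1$.

In the proofs we write
$$g=U/2,\qquad\nu=\mu_c-g,\qquad L=\ln(1/g),$$
and assume that $g$ is small and $|\nu|\le g/3$. The density of states of $T$ at small energy $\epsilon$ is of order $\ln^p(1/|\epsilon|)$, where $p=1$ for $d=2$ and $p=0$ for $d\ge3$. Constants $c,C>0$ depend only on $d$ and may change from line to line.

## 3. Frequency representation for the heavy atoms

For $\omega>0$ let $G_n=(h(n)+i\omega)^{-1}$, and define
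$$u(\epsilon)=1+\frac U{\epsilon-\mu_c+i\omega},\qquad w(\epsilon)=\frac{u(\epsilon)+u(-\epsilon)}2,$$
$$\mathcal L(n)=\ln|\det(1+UnG_\emptyset)|,\qquad\theta=\int dk\ln|w(\epsilon_k)|,\qquad\theta_F=\int dk\ln|u(\epsilon_k)|.$$
If $P$ projects on the occupied sites, the determinant is that of the $N\times N$ matrix $Pu(T)P$. The bulk value of $\mathcal L$ per heavy atom is $\theta$ for a checkerboard and $\theta_F$ for the full lattice. The central quantity is
$$X(n,\omega)=N\theta-\mathcal L(n).$$
With $\Omega_j=(2j+1)\pi/\beta$, the product $\cosh(\beta\lambda/2)=\prod_{j\ge0}(1+\lambda^2/\Omega_j^2)$ gives
$$E_\beta(n)=(\mu_\beta-\mu_f)N+\frac2\beta\sum_{j\ge0}X(n,\Omega_j),\qquad\mu_\beta=g-\frac2\beta\sum_{j\ge0}\theta(\Omega_j).\tag{3}$$
At $\mu_f=\mu_\beta$ the configurations $\emptyset,A,B$ have equal free energy per site. For $\beta\to\infty$, $\frac2\beta\sum_j$ becomes $\frac1\pi\int_0^\infty d\omega$, and $\mu_\beta$ becomes (1).

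**Lemma 1.** For all $\omega>0$,
$$X\ge-Cb_2\ln(1+1/\omega),\qquad|X|\le Cb\ln(1+1/\omega),\qquad|\partial_\omega X|\le\frac{Cb}{\omega(1+\omega)}.$$

*Proof.* Label each site $x$ by the unique pure configuration $q$ that agrees with $n$ at $x$ and $x+e_1$. Let $1_q$ project on the sites with label $q$. At most $Cb_2$ bonds join different labels. Hence
$$G_n1_q-1_qG_q=G_n[1_q,T]G_q$$
has rank at most $Cb_2$ and norm at most $C/(\omega(1+\omega))$.

Let $N_F\le b_1$ be the number of labels $F$. Each of the patterns $(n_x,n_{x+e_1})=(1,0)$ and $(0,1)$ occurs $N-N_F$ times. Since $\partial_\omega\mathcal L={\rm Re}\,i\,{\rm Tr}(G_n-G_\emptyset)$, we get
$$\partial_\omega\big[X-N_F(\theta-\theta_F)\big]=-{\rm Re}\,i\sum_q{\rm Tr}\,(G_n1_q-1_qG_q).$$
The right side is bounded by $Cb_2/(\omega(1+\omega))$, and the bracket vanishes at $\omega=\infty$. Also $|\partial_\omega(\theta-\theta_F)|\le C/(\omega(1+\omega))$. It remains to show that $\theta\ge\theta_F$.

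Put $Z=g^2+(\omega+i\nu)^2$ and $t=2g\epsilon/(\epsilon^2+Z)$. Direct multiplication gives $u(\epsilon)u(-\epsilon)=w(\epsilon)^2(1-t^2)$. For $|\nu|\le g/3$ we have $|t|^2\le g^2/{\rm Re}\,Z\le9/8$ and $|\arg Z|\le\arcsin\frac13$. Thus ${\rm Re}\,t^2\ge\frac79|t|^2$, which implies $|1-t^2|\le1$. ∎

## 4. Bounds for the distribution of heavy atoms

Let $\|q\|$ be the distance in the Brillouin zone from $q$ to $\{0,(\pi,\dots,\pi)\}$. The roughness of $n$ on the scale $r$ is
$$\rho(r)=\int dq\,|\hat n(q)|^2\min(1,r^2\|q\|^2).$$
It increases with $r$, and $\rho(sr)\le s^2\rho(r)$ for $s\ge1$. For every vector $y$ of the even sublattice with $|y|\le Cr$, Parseval's identity gives
$$\sum_x|n_{x+y}-n_x|\le C\rho(r).\tag{4}$$

A large constant $K$ will be fixed in Lemma 2, and a small constant $\alpha>0$ in Appendix A. Both depend only on $d$. Let $\ell$ be the least even integer above $g^{\alpha-1}$, and set
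$$\omega_0=g^{1+2\alpha},\qquad\omega_1=Kg,\qquad\rho=\rho(\ell),\qquad\rho_*=\int_\ell^{1/g}\rho(r)\frac{dr}r .$$

### 4.1 High frequencies: $\omega\ge\omega_1$

The kernel of $\Gamma_+=\omega/(\omega^2+T^2)$ connects equal sublattices, and that of $\Gamma_-=T/(\omega^2+T^2)$ connects opposite ones. With the Hilbert–Schmidt norm $\|\cdot\|_2$, define
$$D_\omega=\tfrac12\|[P,\Gamma_+]\|_2^2+\|P\Gamma_-P\|_2^2=\sum_{x,y}\Big[\tfrac12\Gamma_+(x-y)^2(n_x-n_y)^2+\Gamma_-(x-y)^2n_xn_y\Big].$$

**Lemma 2.** If $K$ is large enough, then $X\ge g^2D_\omega$ for $\omega\ge Kg$.

*Proof.* Let $\tilde\Gamma_\pm$ be $\Gamma_\pm$ with $\omega$ replaced by $\tilde\omega=\omega+i\mu_c$. Their norms are at most $1/\omega$, and
$$w(T)=1-2ig\tilde\Gamma_+,\qquad u(T)=w(T)+2g\tilde\Gamma_- .$$
Taking logarithms of compressed operators on the range of $P$, we have
$$X={\rm Re}\big[{\rm Tr}\,P\ln w-{\rm Tr}\ln PwP\big]+{\rm Re}\big[{\rm Tr}\ln PwP-{\rm Tr}\ln PuP\big].$$
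Expand the logarithms about $1$. In the first bracket, interpolate by multiplying the blocks of $w$ between $P$ and $1-P$ by $s\in[0,1]$. In the second, multiply $\tilde\Gamma_-$ by $s$. The traces are even in $s$, by conjugation with $2P-1$ and with $(-1)^x$ respectively. Taylor's formula in $s$ therefore bounds the terms of order $j\ge2$ by
$$Cj(4g/\omega)^{j-2}g^2\tilde D,\qquad\tilde D=\|[P,\tilde\Gamma_+]\|_2^2+\|P\tilde\Gamma_-P\|_2^2 .$$
The terms with $j=1$ vanish. Evaluating those with $j=2$ gives
$$X=2g^2\,{\rm Re}\,{\rm Tr}\big[P\tilde\Gamma_+(1-P)\tilde\Gamma_++(P\tilde\Gamma_-P)^2\big]+O(g^3\tilde D/\omega).$$

To remove the tildes, put $\zeta=(\tilde\omega^2-\omega^2)/\omega=O(g)$ and $\Pi=(1+\zeta\Gamma_+)^{-1}=1+O(g/\omega)$. Then
$$[P,\tilde\Gamma_+]=\frac{\tilde\omega}\omega\Pi[P,\Gamma_+]\Pi,\qquad[P,\Pi]=-\zeta\Pi[P,\Gamma_+]\Pi,$$
$$P\tilde\Gamma_-P=P\Gamma_-P\Pi P+P\Gamma_-(1-P)\Pi P.$$
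So the tildes change $[P,\Gamma_+]$ and $P\Gamma_-P$ by $O(g/\omega)D_\omega^{1/2}$ in Hilbert–Schmidt norm. Hence $X=2g^2D_\omega(1+O(g/\omega))$. ∎

**Lemma 3.** There is $c_1\in(0,1)$ such that for $r\ge1$ and $\omega r\le c_1$,
$$D_\omega\ge\frac c\omega\ln^p\Big(\frac1{\omega r}\Big)\rho(r).$$

*Proof.* The first part of $D_\omega$ equals $\frac12\int dq\,|\hat n(q)|^2S(q)^2$, where $S(q)$ is the $L^2$ distance between $\omega/(\omega^2+\epsilon_k^2)$ and its translate by $q$. Since $S(jq)\le jS(q)$ for positive integers $j$, it suffices to prove $S(q)^2\ge c\omega^{-1}\ln^p(1/\omega r)$ for $\|q\|\ge1/r$. This follows from
$$\big|\{k:\ |\epsilon_k|\le\omega,\ |\epsilon_{k+q}|\ge2\omega\}\big|\ge c\,\omega\ln^p(1/\omega r),\tag{5}$$
which we now prove.

For $d\ge3$, the function $\epsilon_{k+q}-\epsilon_k\cos q_1$ is a linear combination of $\cos k_2,\dots,\cos k_d,\sin k_1,\dots,\sin k_d$. Its coefficient vector has length $s\ge c\|q\|$. These functions are linearly independent on the surface $\epsilon_k=0$. The combination therefore has modulus at least $cs$ at some point of that surface, and its gradient is at most $Cs$. So its modulus exceeds $c/r$ on a ball of fixed radius about that point. The shell $|\epsilon_k|\le\omega$ has measure at least $c\omega$ in any such ball. This gives (5) for small $c_1$.

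For $d=2$ write $\epsilon_k=-4\cos k_+\cos k_-$ with $k_\pm=(k_1\pm k_2)/2$. By symmetry assume $|\sin q_+|\ge c/r$. Let $\delta=C\omega r$ with $C$ large, and consider the momenta with
$$|\cos k_-|\ge\delta,\qquad|\cos(k_-+q_-)|\ge\delta,\qquad|\cos k_+|\le\frac\omega{4|\cos k_-|}.$$
They satisfy $|\cos(k_++q_+)|\ge c/(2r)$ and so belong to the set in (5). Their measure is at least $c\omega\int dk_-/|\cos k_-|$, integrated over the allowed $k_-$. The second condition removes a set of length $O(\delta)$ on which the integrand is at most $1/\delta$. The integral is thus at least $\ln(1/\delta)-C$. ∎

We use these bounds in three ways. Lemma 3 with $r=\ell$, integrated over $Kg\le\omega\le g^{1-\alpha/2}$, gives $cL^{p+1}\rho$. With $r=c_1/\omega$, integrated over $Kg\le\omega\le c_1$, it gives $c\rho_*$. Finally, on a fixed interval of large $\omega$ we have $\Gamma_-(x)\ne0$ for $|x|_1=1$ and $\Gamma_+(x)\ne0$ for $|x|_1=2$, so that $D_\omega\ge cb$. Averaging the three estimates yields
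$$\int_{\omega_1}^\infty X\,d\omega\ge cg^2\big(b+L^{p+1}\rho+\rho_*\big).\tag{6}$$

### 4.2 Low frequencies: $\omega\le\omega_1$

**Lemma 4.** For any real potential with $|W|\le2g$ and any interval $I\subset[0,\omega_1]$,
$$\Big|\int_I{\rm Re}\,(T+W+i\omega)^{-1}_{xx}\,d\omega\Big|\le CgL^p .$$

*Proof.* Let $G$ and $G^0$ be the resolvents at $\omega_1$ with and without $W$. For real $\lambda$,
$$\int_0^{\omega_1}\Big|\frac\lambda{\lambda^2+\omega^2}-\frac\lambda{\lambda^2+\omega_1^2}\Big|d\omega\le\frac\pi2\,\frac{\omega_1^2}{\lambda^2+\omega_1^2}.$$
The quantity in the lemma is therefore at most $\frac\pi2\omega_1^2\|G\delta_x\|^2+\omega_1|{\rm Re}\,G_{xx}|$. We have ${\rm Re}\,G^0_{xx}=0$ and $\|G^0\delta_x\|^2\le CL^p/\omega_1$. The resolvent identity gives $\|G\delta_x\|\le2\|G^0\delta_x\|$ and $|{\rm Re}\,G_{xx}|\le4g\|G^0\delta_x\|^2$. ∎

The definition of $\mathcal L$ extends to occupations in $[0,1]$, with $\partial\mathcal L/\partial n_x=U\,{\rm Re}\,(G_n)_{xx}$. Hence
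$$\Big|\int_I[\mathcal L(n)-\mathcal L(n')]\,d\omega\Big|\le Cg^2L^p\|n-n'\|_1 .\tag{7}$$
For constant sublattice occupations $a=(a_A,a_B)\in[0,1]^2$, put $M={\rm diag}(W_A,W_B)$ with $W_j=Ua_j-\mu_c$. In terms of Pauli matrices $\sigma_i$, the value of $\mathcal L$ per site is
$$\lambda(a)=\frac12\int dk\,\ln\left|\frac{\det(\epsilon_k\sigma_1+M+i\omega)}{\det(\epsilon_k\sigma_1-\mu_c+i\omega)}\right| .$$
It equals $0,\theta/2,\theta/2,\theta_F$ for $\emptyset,A,B,F$. Lemma 4, applied to periodic potentials, gives
$$\Big|\int_I\lambda(a)\,d\omega\Big|+\Big|\int_I\theta\,d\omega\Big|\le Cg^2L^p.\tag{8}$$

Next we coarse-grain the configuration. For even $r$, tile space by cubes of side $r$. On each sublattice of each cube replace $n$ by its majority value, and call the result $n^r$. Let $\mathcal B_r$ be the union of the cubes that touch a cube with a different pure configuration. Then
$$\|n-n^r\|_1\le C\rho(r),\qquad|\mathcal B_r|\le C\rho(r),\qquad b_2(n^r)\le C\rho(r)/r.\tag{9}$$
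Indeed, a changed site disagrees with at least $r^d/4$ sites of its own cube and sublattice, so summing (4) over $y$ gives the first bound. Consequently (4) also holds for $n^r$. Applied to shifts between touching cubes, it shows that $\mathcal B_r$ contains at most $C\rho(r)/r^d$ cubes. This gives the other two bounds.

Regard the two sublattice occupations of $n^r$ as step functions on $\mathbb R^d$, and smooth them with a mollifier of radius $r/2$. The result $a^r=(a^r_A,a^r_B)$ is unchanged outside $\mathcal B_r$, and $|\nabla^ja^r|\le Cr^{-j}1_{\mathcal B_r}$ for $1\le j\le3$. Write $a=a^\ell$ and $\mathcal B=\mathcal B_\ell$. Define $\tilde n_x=a_j(x)$ on sublattice $j$, so that $\|\tilde n-n^\ell\|_1\le C\rho$.

**Lemma 5.** For $\omega_0\le\omega\le\omega_1$,
$$\mathcal L(\tilde n)\le\int\lambda(a(x))\,dx+C\big(gL^p\rho+|\nu|\rho_*\big).$$

The proof is in Appendix A. We now combine the low-frequency estimates.

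By (7)–(9), replacing $n$ by $n^\ell$ changes $\int_0^{\omega_1}X\,d\omega$ by at most $Cg^2L^p\rho$. Lemma 1 and (9) give
$$\int_0^{\omega_0}X(n^\ell,\omega)\,d\omega\ge-C\frac\rho\ell\,\omega_0L\ge-Cg^2\rho .$$
On $[\omega_0,\omega_1]$ we replace $\mathcal L(n^\ell)$ by $\mathcal L(\tilde n)$, using (7), and apply Lemma 5. Since $\theta_F\le\theta$, the integral of $\lambda$ over a cube outside $\mathcal B$ is at most $\theta$ times the number of heavy atoms of $n^\ell$ in that cube. The cubes in $\mathcal B$ are controlled by (8). Altogether
$$\int_0^{\omega_1}X(n,\omega)\,d\omega\ge-C\big(g^2L^p\rho+g|\nu|\rho_*\big).\tag{10}$$

### 4.3 Ground states

*Proof of Theorem 1.* The term containing $\rho$ in (6) has one more power of $L$ than that in (10), so it dominates for small $g$. The term containing $\rho_*$ dominates for small $|\nu|/g$. Adding (6) and (10) therefore proves (2).

We have $\int dk\,(\sqrt{\epsilon_k^2+g^2}-|\epsilon_k|)\ge cg^2L^{p+1}$, whereas $\int dk\,(|\epsilon_k-\mu_c|-|\epsilon_k|)\le Cg^2L^p$. Hence $\mu_0<U/2<\mu_1$.

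Restrict a periodic configuration to a large cube. Since boundary terms are of surface order, (2) holds per site. This identifies the ground states for $\mu_f\le\mu_0$, and by particle–hole symmetry for $\mu_f\ge\mu_1$. The energy per site relative to a checkerboard is affine in $\mu_f$ and nonnegative at $\mu_0$ and $\mu_1$. It vanishes at both points only for $A$ and $B$, which settles the interval between them. ∎

### 4.4 Positive temperatures

The sum in (3) is a midpoint sum with step $2\pi/\beta$. Apply the bound on $|X|$ from Lemma 1 to its first interval and the bound on $|\partial_\omega X|$ to the others. The sum then differs from $\frac1\pi\int X\,d\omega$ by at most $Cb\,\beta^{-1}\ln\beta$. For $\beta$ large, depending on $U$, we obtain
$$E_\beta(n)\ge cU^2b(n)\qquad\text{at }\mu_f=\mu_\beta .\tag{11}$$
This is a Peierls condition for the three phases $\emptyset,A,B$. The interaction has a range that grows with $\beta$, since the homogeneous phase has no gap. The growth is only polynomial, however, while defects are exponentially suppressed. Appendix B uses this fact to derive Theorem 2 from (11).

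## 5. Discussion

Theorem 1 implies phase separation at fixed atom numbers. Let $n_c^0$ be the density of the free light gas at a chemical potential $\mu_c$ allowed by the theorem. In a large box fix the densities
$$0<n_f<\tfrac12,\qquad n_c=n_f+(1-2n_f)\,n_c^0 .$$
They are realized by a checkerboard slab of volume fraction $2n_f$ next to a region without heavy atoms. Measured with the chemical potentials $(\mu_c,\mu_0)$, this state has energy $o(\text{volume})$ relative to the empty lattice. A ground state at these densities has no larger energy, so (2) forces $b=o(\text{volume})$. It therefore consists of empty and staggered regions whose boundaries occupy a vanishing fraction of the box.

The mechanism is visible in $D_\omega$. Heavy atoms repel each other on opposite sublattices and attract each other on the same sublattice. The attraction makes a partly filled sublattice condense, and it is absent from the nearest-neighbor model of [1]. In the pure checkerboard the light atoms have a gap $U$, so the zero-temperature transition is also one from a metal to an insulator. By (1), the staggered interval has width of order $U^2\ln^2(1/U)$ for $d=2$ and $U^2\ln(1/U)$ for $d\ge3$.

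Some restriction on $U$ is necessary in $d=2$, in view of [7]. We have not computed $U_0$ or $c_0$, and we make no claim for the whole interval $0<\mu_c<U$. The order of the thermal transition from the staggered to the disordered phase is not addressed here.

## 6. Conclusions

The first-order transition from homogeneous to staggered order proposed in [1] takes place in the full Falicov–Kimball model at weak coupling, in every dimension $d\ge2$. For a range of $\mu_c$ proportional to $U$, the periodic ground states are determined for all $\mu_f$, and the coexistence lines are given exactly by (1) and its particle–hole conjugate. At low temperature both the density and the staggered order parameter of the heavy atoms jump by nearly $1/2$.

## Appendix A: Proof of Lemma 5

If $\mathcal B$ is empty, then $a=0$ and there is nothing to prove. We write $\lesssim$ for an inequality up to a factor $C_\alpha g^{-C\alpha}$, where the $C$ in the exponent is independent of $\alpha$. Put
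$$\langle\xi\rangle=|\xi|+g,\qquad m(x)=e^{-c\omega_0\,{\rm dist}(x,\mathcal B)}$$
with $c$ small. Since $\mathcal B$ consists of at most $C\rho/\ell^d$ cubes, both $\sum_xm$ and $\int m\,dx$ are at most $C\rho(\ell\omega_0)^{-d}\lesssim\rho$.

We switch on the heavy atoms with a parameter $s\in[0,1]$. Let $M_s=-\mu_c+s\dot M$ with $\dot M=U\,{\rm diag}(a_A,a_B)$. Then $|\nabla^jM_s|\lesssim g^{j+1}m$ for $1\le j\le3$, and
$$\mathcal L(\tilde n)={\rm Re}\int_0^1ds\int dk\sum_xU\tilde n_x\,e^{-ikx}\big(G_{s\tilde n}\,e^{ik\cdot}\big)(x).\tag{12}$$

**Step 1: Propagation along straight lines.** For $\xi\in\mathbb R$ and $|v|\le2\sqrt d$ consider
$$\mathcal D\phi=\eta,\qquad\mathcal D=(\xi-iv\cdot\nabla)\sigma_1+M_s+i\omega,\qquad\eta=\tfrac1{\sqrt2}(1,1)^T .$$
Let $R_{x,v}(\tau,\tau')$ be the kernel of the inverse of $-i\sigma_1\partial_\tau+M_s(x+v\tau)+i\omega$ on the real line. Then
$$(\mathcal D^{-1}\varphi)(x)=\int R_{x,v}(0,\tau)\,e^{i\xi\tau}\varphi(x+v\tau)\,d\tau .\tag{13}$$
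The kernel $R_0$ for $M_s=0$ is bounded by $e^{-\omega|\tau-\tau'|}$. After conjugation by $e^{\pm\omega\tau/2}$, the operator $R$ has norm at most $2/\omega$, because the imaginary part of its inverse remains at least $\omega/2$. The identity $R=R_0-R_0M_sR_0+R_0M_sRM_sR_0$ and the Schwarz inequality now give
$$|R(\tau,\tau')|\le C(1+g/\omega)^2e^{-\omega|\tau-\tau'|/2}.$$
Thus $|\varphi|\le m$ implies $|\mathcal D^{-1}\varphi|\lesssim m/g$, uniformly in $\xi$ and $v$.

Split $\phi=\phi^0+\chi$ with $\phi^0=(\xi\sigma_1+M_s+i\omega)^{-1}\eta$. Then $|\phi^0|\lesssim\langle\xi\rangle^{-1}$ and $|\nabla^j\phi^0|\lesssim g^{j+1}m\langle\xi\rangle^{-2}$ for $1\le j\le3$. The remainder obeys $\mathcal D\chi=i\sigma_1v\cdot\nabla\phi^0$. Differentiating this equation in $x$, and using $\mathcal D\,\partial_v\chi=i\sigma_1\nabla\phi$, gives
$$|\nabla^j\chi|\lesssim g^{j+1}m\langle\xi\rangle^{-2}\quad(j=0,1,2),\qquad|\partial_v\chi|\lesssim g\,m\langle\xi\rangle^{-2}.\tag{14}$$

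Now take $\xi=\epsilon_k$ and $v=v_k$. Consider the lattice function equal to $\sqrt2e^{ikx}\phi_j(x)$ on sublattice $j$. By Taylor's formula, $h(s\tilde n)+i\omega$ maps it to $e^{ikx}+\delta(x)$ with $|\delta|\lesssim g^3m\langle\xi\rangle^{-2}$. The Combes–Thomas bound [14] gives $\|m^{-1/2}G_{s\tilde n}m^{1/2}\|\le2/\omega$, and hence
$$\|G_{s\tilde n}\delta\|_1\le\frac2\omega\|m^{1/2}\|_2\|m^{-1/2}\delta\|_2\lesssim g^2\rho\langle\xi\rangle^{-2}.$$
Inserting this lattice function into (12) therefore causes an error $\lesssim g^3\rho\int dk\,\langle\epsilon_k\rangle^{-2}\lesssim g^2\rho$. Replacing each sublattice sum by $\frac12\int dx$ causes an error of the same order, because $|\nabla(\dot M\phi)|\lesssim g^2m\langle\xi\rangle^{-1}$.

The integrand is now $\eta^T\dot M\phi$. Conjugation by $\sigma_3$ reverses $(\xi,v)$ and maps $\eta$ to an orthogonal unit vector. Averaging over this reversal replaces $\eta^T(\cdot)\eta$ by half the trace. Since the distribution of $\epsilon_k$ is even, $\phi^0$ contributes exactly $\int\lambda(a)\,dx$. We conclude that
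$$\Big|\mathcal L(\tilde n)-\int\lambda(a)\,dx-\int dk\,\mathcal F(\epsilon_k,v_k)\Big|\lesssim g^2\rho,\qquad\mathcal F(\xi,v)={\rm Re}\int_0^1\!ds\int\!dx\,\eta^T\dot M\chi .\tag{15}$$
Here $\mathcal F(\xi,0)=0$, and $|\partial_v\mathcal F|\lesssim g^2\rho\langle\xi\rangle^{-2}$ by (14).

**Step 2: Reduction to the Fermi surface.** Let $d\Sigma_\xi=(2\pi)^{-d}dS/|v_k|$ on the surface $\epsilon_k=\xi$. Suppose $\varphi(0)=0$ and $|\nabla\varphi|\le1$. The vector field $\varphi(v_k)v_k/|v_k|^2$ is bounded, and its divergence is $O(1/|v_k|)$. The critical points of $\epsilon_k$ are nondegenerate, so $1/|v_k|\in L^{3/2}$. The region between the levels $0$ and $\xi$ has measure at most $C|\xi|^{3/4}$. The divergence theorem and Hölder's inequality give
$$\Big|\int\varphi(v_k)\,d\Sigma_\xi-\int\varphi(v_k)\,d\Sigma_0\Big|\le C|\xi|^{1/4}.$$
Apply this to $\mathcal F(\xi,\cdot)$ and integrate over $\xi$. With $\mathcal G(v)=\int_{\mathbb R}\mathcal F(\xi,v)\,d\xi$ we find
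$$\Big|\int dk\,\mathcal F(\epsilon_k,v_k)-\int\mathcal G(v_k)\,d\Sigma_0\Big|\lesssim g^{5/4}\rho,\qquad|\mathcal G(v)|\lesssim g\rho|v|.\tag{16}$$
We now fix $\alpha$ so small that the errors in (15) and (16) are at most $Cg\rho$, and that $|\mathcal G(v)|\le C\rho|v|$.

**Step 3: Transfer matrices.** The kernel $R_{x,v}-R_{x,0}$ is continuous, since both terms have the same jump on the diagonal. Fourier inversion in (13) and the $\sigma_3$ symmetry give
$$\mathcal G(v)+\mathcal G(-v)=2\pi\,{\rm Re}\int_0^1ds\int dx\ {\rm tr}\,\dot M(x)\,(R_{x,v}-R_{x,0})(0,0).$$
Along a line $x+v\tau$ the operator is $-i\sigma_1(\partial_\tau-\mathcal A)$, with $\mathcal A=\sigma_1(\omega-iM_s)$. The eigenvalues of $\mathcal A$ are $\pm\kappa$, with ${\rm Re}\,\kappa>0$. Let $\mathcal U$ be the propagator of $\psi'=\mathcal A\psi$, and let $[\tau_-,\tau_+]$ be a long interval containing all points of the line where $a\ne0$. Outside it, $\eta$ is the growing eigenvector. Set
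$$\psi(\tau)=\mathcal U(\tau,\tau_-)\eta,\qquad\tilde\psi(\tau)=\eta^T\mathcal U(\tau_+,\tau),\qquad\mathcal W=\tilde\psi\psi=\eta^T\mathcal U(\tau_+,\tau_-)\eta .$$
We have $\mathcal W\ne0$, since otherwise a self-adjoint operator would have the eigenvalue $-i\omega$. For $\tau<\tau'$ the kernel is $R=-\psi(\tau)\tilde\psi(\tau')\,i\sigma_1/\mathcal W$. On the diagonal this gives ${\rm tr}\,\dot MR=\tilde\psi(\partial_s\mathcal A)\psi/\mathcal W$, whose integral over $\tau$ is $\partial_s\ln\mathcal W$. For constant coefficients the same expression equals $\partial_s\kappa$. Since $\ln\mathcal W=\int\kappa\,d\tau$ at $s=0$,
$$\mathcal G(v)+\mathcal G(-v)=2\pi|v|\int_{v^\perp}dx\,\Big[\ln|\mathcal W|-\int_{\tau_-}^{\tau_+}{\rm Re}\,\kappa\,d\tau\Big]_{s=1}.\tag{17}$$

Let $\vartheta$ be a smooth real function of compact support on $\mathbb R^d$, and enlarge the interval so that $\vartheta$ vanishes at its ends. The growth rate of $|e^{\vartheta\sigma_3}\psi|$ is bounded by the largest eigenvalue of the Hermitian part of its generator. Therefore
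$$\ln|\mathcal W|\le\int\big(\kappa_\vartheta+|v\cdot\nabla\vartheta|\big)d\tau,\qquad\kappa_\vartheta=\tfrac12\big|e^{2\vartheta}(\omega-iW_B)+e^{-2\vartheta}(\omega+iW_A)\big| .$$
Since $\kappa^2=(\omega-iW_A)(\omega-iW_B)$, we have $\kappa_\vartheta={\rm Re}\,\kappa$ whenever the two terms in $\kappa_\vartheta$ have equal modulus. In all four pure configurations this holds for
$$\vartheta=\vartheta_0(a_A-a_B),\qquad\vartheta_0=\frac18\ln\frac{\omega^2+(g-\nu)^2}{\omega^2+(g+\nu)^2}=O(|\nu|/g).$$
The bound is thus exact in the bulk of every pure phase.

To keep the gradient term small, choose $\vartheta=\vartheta_0(a^r_A-a^r_B)$, where $r$ is the least positive multiple of $\ell$ with $r\ge|v|/g$. By (9), $\|a^r-a\|_1\le C\rho(r)$ and $\|\nabla a^r\|_1\le C\rho(r)/r$. Both $\kappa_\vartheta$ and its Lipschitz constant in $\vartheta$ are $O(g)$. Hence (17) gives
$$\mathcal G(v)+\mathcal G(-v)\le Cg|\mathcal B|+C|\nu|\rho(r)\le Cg\rho+C|\nu|\,\rho(|v|/g)\,1_{|v|\ge g\ell}.$$
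Because $|\mathcal G(v)|\le C\rho|v|$, the first term can be replaced by $C\rho\min(g,|v|)$.

The measure $\Sigma_0$ is invariant under $v_k\to-v_k$. For $d\ge3$ it has finite mass. For $d=2$ the Fermi surface is a square, on which $|v_k|$ is comparable to the distance from the nearest corner. In both cases
$$\int\min(g,|v_k|)\,d\Sigma_0\le CgL^p,\qquad\int_{|v_k|\ge g\ell}\rho(|v_k|/g)\,d\Sigma_0\le C\rho_* .$$
Together with (15) and (16), this proves Lemma 5. ∎

## Appendix B: Proof of Theorem 2

We use Pirogov–Sinai theory in the form of Borgs and Kotecký [15, Theorem 3.1(i)–(iii)]. There a contour $\gamma$ is a connected union of $|\gamma|$ cubes, with phase labels on the components of its complement. The partition function is a sum over non-touching contours with matching labels. Each contour has a real weight $z(\gamma)$, and each remaining cube in phase $q$ has weight $e^{-e_q}$. The weights are translation invariant and depend smoothly on parameters $\mathbf h$. Suppose that
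$$|\partial^jz(\gamma)|\le(C|\gamma|)^{|j|}e^{-(\tau+\min_qe_q)|\gamma|}\quad(|j|\le6),\qquad|\partial^je_q|\le C\quad(1\le|j|\le6).\tag{18}$$
If $\tau$ exceeds a constant depending only on $d$, $C$ and the number of phases, then the reduced free energy per cube is $\min_qf_q(\mathbf h)$. The $f_q$ are six times differentiable, and $|\partial^j(f_q-e_q)|\le e^{-c\tau}$ for $|j|\le6$. We give zero weight to contours that touch the boundary.

**Step 1: Locality.** Tile the lattice by blocks $Q$ of even side $\Lambda\approx\beta^3$. Let $Q^*$ be the union of $Q$ and all blocks touching it. With $\Psi(\zeta)=\ln(1+e^{-\beta\zeta})$, define
$$V_Q(n)=-\sum_{x\in Q}\big[\Psi(h(n))_{xx}-\Psi(h(\emptyset))_{xx}+\beta\mu_\beta n_x\big].$$
Then $V_Q$ vanishes on $\emptyset,A,B$, and $\sum_QV_Q=\beta E_\beta$ at $\mu_f=\mu_\beta$.

Write $\Psi(h)$ as a Cauchy integral at distance $1/\beta$ from a fixed real interval containing the spectrum. Let $G_Q$ be the resolvent of $h$ restricted to $Q^*$. Then
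$$(h-\zeta)\sum_QG_Q1_Q=1+\sum_QJ_Q,\qquad J_Q=(1-1_{Q^*})\,T\,G_Q1_Q .$$
The Combes–Thomas bound gives $\|J_Q\|\le C\beta e^{-c\Lambda/\beta}\le e^{-c\beta^2}$. Expand the inverse of the right side in a geometric series. A term of order $j$ is indexed by a path of $j+1$ blocks with steps of length two. It depends only on $n$ in the union $Y$ of the corresponding $Q^*$, which is connected and has $|Y|\le3^d(j+1)$ blocks. There are at most $5^{dj}$ such paths from a given block. For large $\beta$ it follows that
$$V_Q=V_Q^0-\sum_{Y\ni Q}\Phi_{Q,Y},\qquad|\Phi_{Q,Y}|\le e^{-\beta|Y|}.\tag{19}$$
Here $V^0_Q$ depends only on $n$ in $Q^*$, and $\Phi_{Q,Y}$ only on $n$ in the connected set $Y$. In particular, boundary conditions do not affect the free energy.

Inequality (11) extends to every $n$ that equals $\emptyset$, $A$ or $B$ outside a finite set:
$$\sum_QV_Q(n)\ge c\beta U^2b(n).\tag{20}$$
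For a checkerboard exterior, place $j^d$ copies of the perturbation, $D$ blocks apart, in a checkerboard cube of side $jD$ blocks surrounded by the empty lattice. By (19), this finite configuration has total $j^d\big(\sum_QV_Q(n)+o_D(1)\big)+O(j^{d-1}D^d)$ at fixed $\beta$. Apply (11), divide by $j^d$, and let first $j$ and then $D$ tend to infinity.

**Step 2: Contours.** Call $Q$ incorrect if $n$ agrees with none of $\emptyset,A,B$ on $Q^*$. Expand each factor $e^{\Phi_{Q,Y}}$ of the Boltzmann weight as $1+(e^{\Phi_{Q,Y}}-1)$. The contours are the connected components of the union of the incorrect blocks and the selected sets $Y$. Touching correct blocks have the same phase, which supplies the labels. Summing over configurations and selections with given contours produces a factorized contour model.

Use the parameters $\mathbf h=(h_1,h_2)=\beta\Lambda^d(\mu_f-\mu_\beta,\,h_s)$ with $|h_i|<1$. Up to constants of order $e^{-\beta}$,
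$$e_\emptyset=0,\qquad e_A=-\tfrac12(h_1+h_2),\qquad e_B=-\tfrac12(h_1-h_2).$$

Extend a configuration on $\gamma$ to $\mathbb Z^d$ according to the labels, and call it $n^\gamma$. In (19) for $Q\notin\gamma$, only sets $Y$ that meet $\gamma$ distinguish $n^\gamma$ from a pure phase. Thus (20) gives
$$\sum_{Q\in\gamma}V^0_Q(n^\gamma)\ge c\beta U^2b(n^\gamma)-C|\gamma| .$$
If $\gamma$ has $j$ incorrect blocks, then $b(n^\gamma)\ge3^{-d}j$. Moreover, $n^\gamma$ is determined by its exterior label and by the set of pairs counted in $b_2$. There are at most $C\Lambda^d|\gamma|$ possible pairs. Half of the defect energy therefore controls the sum over configurations, which contributes at most
$$\big(1+e^{-c\beta U^2/2}\big)^{C\Lambda^d|\gamma|}\le e^{|\gamma|}.$$
The other half gives a factor $e^{-c\beta U^2j}$, with a smaller $c$. The remaining $|\gamma|-j$ blocks must be covered by selected sets $Y$. By (19), the sum over such selections is at most $e^{-\beta(|\gamma|-j)/2+|\gamma|}$. The fields contribute at most $e^{2|\gamma|}$, and each derivative a factor $|\gamma|$. Hence (18) holds with $\tau=c\beta U^2$ for large $\beta$.

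**Step 3: The transition.** At $h_2=0$, the function $f_\emptyset-\min(f_A,f_B)$ equals $h_1/2+O(e^{-c\tau})$ and is strictly increasing. Its unique zero defines $\mu_*$. Since $|\mu_*-\mu_\beta|\le1/(\beta\Lambda^d)$, we have $\mu_*\to\mu_0$.

Below the zero, the free energy equals $f_\emptyset$ for small $h_2$. There $n_f=O(e^{-c\tau})$. The free energy is differentiable and even in $h_s$, so $m_s=0$.

Above the zero, $n_f=\frac12+O(e^{-c\tau})$. At and above the zero, one of $f_A,f_B$ is minimal, and its slope in $h_2$ has modulus $\frac12+O(e^{-c\tau})$. Evenness in $h_s$ then gives $m_s\ge\frac12-O(e^{-c\tau})$.

Finally, $n_f$ is monotone in $\mu_f$, so the two density bounds of the theorem extend beyond the window $|h_1|<1$. ∎
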